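\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\wh}{\widehat}

\begin{document}

\title[Waring--Goldbach problem in short intervals]
{A short proof for the Waring--Goldbach problem in short intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k\ge2$ and $1/2<\theta<1$. Assume that intervals of length about
$x^\theta$ near $x$ contain at least $\alpha^-$ times the expected number of
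primes in each reduced class of small modulus. Wang proved that if
$s>\max\{2/(\alpha^-\theta),k(k+1)\}$, then every large $n$ satisfying the
usual congruence condition is a sum $p_1^k+\dots+p_s^k$ with primes
$|p_i-(n/s)^{1/k}|\le n^{\theta/k}$. We give a short proof of this theorem.
The arithmetic regularity lemma and the sumset theory on tori, which underlie
the earlier proof, are replaced by the pigeonhole principle and Pollard's
inequality modulo a prime. The same argument gives Wang's theorem for almost
all $n$, with a smaller exceptional set.
\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $k\ge2$. For a prime $p$, let $p^\tau$ be the largest power of
$p$ dividing $k$. Put $\gamma=\tau+2$ if $p=2$ and $\tau>0$, put
$\gamma=\tau+1$ in all other cases, and let
\[
R_k=\prod_{(p-1)\mid k}p^\gamma .
\]
By a theorem of Hua \cite{Hua}, the equation
\begin{equation}\label{eq:main}
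n=p_1^k+\dots+p_s^k
\end{equation}
is soluble in primes for all large $n\equiv s\pmod{R_k}$ once $s>2^k$. In the
short interval form of the problem one also requires that
\begin{equation}\label{eq:short}
\bigl|p_i-(n/s)^{1/k}\bigr|\le n^{\theta/k}\qquad(1\le i\le s).
\end{equation}

Wei and Wooley \cite{WW} obtained an exponent $\theta<1$ for every $k$ by the
circle method. After work of Huang \cite{Huang} and of Kumchev and Liu
\cite{KL}, Matom\"aki and Shao \cite{MS} reached $\theta>2/3$ for
$s\ge k(k+1)+3$. Shorter intervals have been treated by Green's transference
principle \cite{Gr}, in the form given to it by Matom\"aki, Maynard and Shao
\cite{MMS} and by Salmensuu \cite{Sal}. The only information on primes that
this method needs is the following lower bound.

\medskip
\noindent\textbf{Hypothesis $\mathrm H(\theta,\alpha^-)$.}
\emph{There is $\eps_0>0$ such that, for all large $x$, all intervals
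$I\subset[x,x+x^{\theta+\eps_0}]$ of length $|I|\ge x^{\theta-\eps_0}$, and
all coprime $c,d$ with $1\le d\le\log x$,}
\[
\#\{p\in I:\ p\equiv c\ (\mathrm{mod}\ d)\}\ge\frac{\alpha^-|I|}{\phi(d)\log x}.
\]

Sharpening Salmensuu's result, Wang \cite[Theorem 1]{Wang} proved the theorem
below. The purpose of this paper is to give it a simpler proof.

\begin{Theorem}\label{thm:all}
Let $k\ge2$, $\theta\in(1/2,1)$ and $\alpha^->0$, and assume
$\mathrm H(\theta,\alpha^-)$. If
\[
s>\max\Bigl\{\frac2{\alpha^-\theta},\,k(k+1)\Bigr\},
\]
then for every sufficiently large $n\equiv s\pmod{R_k}$ there are primes
$p_1,\dots,p_s$ satisfying \eqref{eq:main} and \eqref{eq:short}.
\end{Theorem}

As recorded in \cite{Sal}, it follows from \cite[Theorems 10.3 and 10.8]{Har}
that the hypothesis holds with $\alpha^-=0.99$ for $\theta>0.55$, and with
$\alpha^-=0.09$ for $\theta>0.525$. This gives Wang's unconditional statement.

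\begin{Corollary}
Let $k\ge2$ and $s>k(k+1)$. The conclusion of Theorem \ref{thm:all} holds for
$\theta>0.55$. If also $s\ge43$, it holds for $\theta>0.525$.
\end{Corollary}

The combinatorial core of Wang's proof is Salmensuu's transference lemma. That
lemma rests on a lower bound for the sumset of two sets which are dense in all
long progressions \cite[Section 4]{Sal}. The bound is proved by the method of
Eberhard, Green and Manners \cite{EGM}, using the arithmetic regularity lemma,
equidistribution on tori of large dimension, and a robust form of Kemperman's
inequality on these tori. It is then localized to progressions and iterated.

We need none of this. Modulo a prime, the corresponding sumset bound is
Pollard's elementary inequality. The obstacle to using it is that a solution of
a congruence need not solve the equation. Our observation is that this
wrap-around is harmless when it occurs along \emph{almost periods} of the
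function that counts representations. The pigeonhole principle supplies two
almost periods $q$ and $qT$, with $q$ small and $T$ large. For any large prime
$\ell$, the map $j\mapsto q\lfloor jT/\ell\rfloor$ is a homomorphism from
$\Z/\ell\Z$ to $\Z$ up to bounded multiples of $q$ and $qT$. Pollard's
inequality can therefore be carried to the integers with no loss in density.
This is done in Section \ref{sec:transfer}, and is the new idea of the paper.
The smoothing step there is Green's \cite{Gr}, and almost periodicity of
convolutions goes back to Bogolyubov. Pollard's inequality was combined with
transference by Li and Pan \cite{LP}, in a setting where wrap-around is ruled
out by the size of the modulus.

The analytic part also becomes short enough to be given in full. We perform the
$W$-trick with a single integer polynomial, as in \cite{CLP}, and we write
Selberg's weight in terms of Ramanujan sums (compare \cite{RR}). The major arc
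analysis of \cite{Sal,Wang} then reduces to orthogonality and partial
summation. Our minor arc argument is that of \cite{MS}. As in \cite{Sal}, the
restriction estimate combines ideas of Daemen \cite{Dae} and Bourgain
\cite{Bou}. No lemma of \cite{MMS,MS,Sal,Wang} is assumed. The general results
that we do quote are stated in Section \ref{sec:notation}.

If a sparse set of $n$ may be discarded, about half as many variables suffice.
Call $n$ \emph{admissible} if $n\equiv s\pmod{R_k}$ and, in the case
$(k,s)=(3,7)$, also $9\nmid n$. A few more lines give the following.

\begin{Theorem}\label{thm:almost}
Let $k,\theta,\alpha^-$ be as in Theorem \ref{thm:all}, assume
$\mathrm H(\theta,\alpha^-)$, and let
$s>\max\{2/(\alpha^-\theta),k(k+1)/2\}$. The number of admissible $n\le M$ for
which \eqref{eq:main} and \eqref{eq:short} have no solution in primes is
\[
\ll M(\log\log\log M)^{-1/(2k^2+2k+7)}.
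\]
\end{Theorem}

This contains \cite[Theorem 3]{Wang}, where the saving is a power of
$\log\log\log\log M$.

\section{Notations and quoted results}\label{sec:notation}

We write $[X]=\Z\cap[1,X]$, $\T=\R/\Z$ and $e(t)=\exp(2\pi it)$, and $\|t\|$ is
the distance from $t$ to $\Z$. The symbol $\E$ denotes an average. For finitely
supported functions on $\Z$ we put
\[
\wh f(\xi)=\sum_vf(v)e(v\xi),\qquad f*g(n)=\sum_vf(v)g(n-v).
\]
An estimate containing $\eps$ holds for each $\eps>0$. Implied constants may
depend on $\eps$ and on the fixed parameters, but never on the numbers $x,W,b$
of Section \ref{sec:proof}. The symbol $o(1)$ refers to $x\to\infty$.

We use the following standard results. In (A) and (B), $0<\delta<1/2$,
$X\ge1$, and $C$ depends only on $k$.

\begin{itemize}
\item[(A)] \emph{Weyl's inequality} \cite[Proposition 4.3]{GT}. If
$|\sum_{l\in[X]}e(\beta_0+\beta_1l+\dots+\beta_kl^k)|\ge\delta X$, then there
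is a positive integer $q\le\delta^{-C}$ with
$\|q\beta_j\|\le\delta^{-C}X^{-j}$ for $1\le j\le k$.

\item[(B)] \emph{Vinogradov's lemma} \cite[Lemma 4.5]{GT}. Let $1\le j\le k$
and $0<\eta\le\delta/4$. If $\|\beta d^j\|\le\eta$ for at least $\delta X$
integers $d\in[X]$, then there is a positive integer $q\le\delta^{-C}$ with
$\|q\beta\|\le\eta\delta^{-C}X^{-j}$.

\item[(C)] \emph{Complete sums} \cite[Theorem 7.1]{Va}. If
$(q,a_1,\dots,a_k)=1$, then
$\E_{m\in[q]}\,e((a_1m+\dots+a_km^k)/q)\ll q^{-1/k+\eps}$.

\item[(D)] \emph{Vinogradov's mean value theorem} \cite{BDG,Woo}. Let
$k_0=k(k+1)/2$. The system
\[
\sum_{i=1}^{k_0}\bigl(m_i^j-m_{k_0+i}^j\bigr)=h_j\qquad(1\le j\le k)
\]
has $O(X^{k_0+\eps})$ solutions in $[X]^{2k_0}$, uniformly in $h_1,\dots,h_k$.
(By orthogonality, the count is largest when all $h_j$ vanish.)

\item[(E)] \emph{Pollard's inequality} \cite{Pol}. If $\ell$ is prime,
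$A,B\subset\Z/\ell\Z$, and $t$ is an integer with $1\le t\le\min\{|A|,|B|\}$,
then
\[
\sum_{j\in\Z/\ell\Z}\min\{1_A*1_B(j),t\}\ge t\min\{\ell,|A|+|B|-t\}.
\]

\item[(F)] \emph{The Cauchy--Davenport--Chowla theorem} \cite[Lemma 2.14]{Va}.
Let $A,B\subset\Z/q\Z$ with $A\ne\emptyset$ and $0\in B$. If the other elements
of $B$ are units, then $|A+B|\ge\min\{q,|A|+|B|-1\}$.
\end{itemize}

\section{Proof of Theorem \ref{thm:all}}\label{sec:proof}

Since $s>2/(\alpha^-\theta)$, we can fix $\theta_0\in(0,\theta)$ and
$\kappa\in(0,\frac1{3s}]$ with $\alpha^-\theta_0/2\ge1/s+6\kappa$. For a large
real number $x$, set
\[
y=x^\theta,\qquad z=x^{\theta_0/2},\qquad
w=\bigl\lfloor\sqrt{\log\log x}\bigr\rfloor,\qquad
W=k\cdot w!,\qquad N=\Bigl\lfloor\frac{x^{k-1}y}W\Bigr\rfloor .
\]
Note that $W=(\log x)^{o(1)}$. Let $b$ be any integer with
\begin{equation}\label{eq:b}
(b,W)=1,\qquad |b-(x-y/2)|\le kW,
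\end{equation}
and consider the polynomial
\[
P(m)=\frac{(b+Wm)^k-b^k}{kW}=\sum_{j=1}^kW_jb^{k-j}m^j,\qquad
W_j=\binom kj\frac{W^{j-1}}k .
\]
The $W_j$ are integers coprime to $b$. We have $W_1=1$, and $w!\mid W_j$ for
$j\ge2$. Define $L>0$ by $P(L)=N$. Then $WL\sim y$, $N\sim x^{k-1}L$, and
\begin{equation}\label{eq:P}
P(m)\equiv b^{k-1}m\pmod{w!},\qquad
P'(t)=x^{k-1}\bigl(1+O(y/x)\bigr)\quad(0\le t\le L).
\end{equation}

Next we define the sieve weight. Let $\cR$ be the set of squarefree $r\le z$
coprime to $W$, and let
\[
c_r(t)=\sum_{a\in[r],\,(a,r)=1}e(at/r)=\sum_{d\mid(r,t)}d\,\mu(r/d)
\]
be the Ramanujan sum. Put
\[
G=\sum_{r\in\cR}\frac1{\phi(r)},\qquad
\rho(t)=\frac1G\Bigl(\sum_{r\in\cR}\frac{\mu(r)}{\phi(r)}c_r(t)\Bigr)^2 .
\]
For a prime $p>z$ we have $c_r(p)=\mu(r)$, and so $\rho(p)=G$. Also
\begin{equation}\label{eq:G}
\frac{\phi(W)}W\log z\le\sum_{m\le z,\,(m,W)=1}\frac1m\le G\ll\log x .
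\end{equation}
The second formula for $c_r$, the bound $r/\phi(r)\le x^{o(1)}$ and the divisor
bound show that
\begin{equation}\label{eq:lambda}
\rho(t)=\sum_{d\mid t,\ d\le z^2,\ (d,W)=1}\lambda_d,\qquad
|\lambda_d|\le x^{o(1)} .
\end{equation}
Finally, define $f=f_b$ and $\nu=\nu_b$ by
\[
f(P(m))=x^{k-1}G\cdot1_{b+Wm\text{ is prime}},\qquad
\nu(P(m))=x^{k-1}\rho(b+Wm)\qquad(m\in[L]),
\]
and let both functions vanish at all other integers. They are supported on
$[N]$, and $0\le f\le\nu$.

The theorem follows from three statements. The first is classical
\cite[Chapter 8]{Hua}, and its short proof is included in the appendix.

\begin{Lemma}[Local solubility]\label{lem:local}
Let $s>k(k+1)/2$ and let $n$ be admissible. For every modulus, $n$ is congruent
to a sum of $s$ $k$-th powers of units.
\end{Lemma}

\begin{Lemma}\label{lem:three}
Let $\omega=w^{-1/(2k)}$ and $u=k(k+1)+\frac12$. There is a constant $K$ such
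that the following hold for all large $x$ and all $b$ as in \eqref{eq:b}.
\begin{itemize}
\item[(i)] \emph{(Mean condition)} $\E_{v\in A}f(v)\ge1/s+5\kappa$ for every
arithmetic progression $A\subset[N]$ with $|A|\ge\omega N$.
\item[(ii)] \emph{(Pseudorandomness)}
$|\wh\nu(\xi)-\wh{1_{[N]}}(\xi)|\le\omega N$ for all $\xi\in\T$.
\item[(iii)] \emph{(Restriction)} $\int_\T|\wh f|^u\le KN^{u-1}$.
\end{itemize}
\end{Lemma}

\begin{Proposition}[Transference]\label{prop:transfer}
Fix $s\ge3$, $\kappa\in(0,\frac1{3s}]$ and $u,K\ge1$. Let $\omega>0$ be
sufficiently small in terms of these, and let $\log N\ge1/\omega$. Suppose that
the functions $0\le f_i\le\nu_i$ $(1\le i\le s)$ are supported on $[N]$, and
that each pair $(f_i,\nu_i)$ satisfies \emph{(i)--(iii)}. Put
$F=f_1*\dots*f_s$ and $J=\Z\cap[N/2,(s-\frac12)N]$.
\begin{itemize}
\item[(a)] If $s\ge u+\frac12$, then $F(n)\gg N^{s-1}$ for all $n\in J$.
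\item[(b)] If $2s\ge u+\frac12$, then $F(n)\gg N^{s-1}$ for all but
$O(N|\log\omega|^{-1/(2u+6)})$ of the $n\in J$.
\end{itemize}
\end{Proposition}

\begin{proof}[Proof of Theorem \ref{thm:all}]
Take $x=(n/s)^{1/k}$. By Lemma \ref{lem:local} there are $b_1,\dots,b_s$
satisfying \eqref{eq:b} for which
\begin{equation}\label{eq:n0}
n_0=\frac{n-b_1^k-\dots-b_s^k}{kW}
\end{equation}
is an integer. Since $x^k-b_i^k\sim kx^{k-1}y/2$, we have $n_0\sim sN/2$, so
$n_0\in J$. Lemma \ref{lem:three} and Proposition \ref{prop:transfer}(a) give
$f_{b_1}*\dots*f_{b_s}(n_0)>0$. Hence there are primes $p_i$ with
\begin{equation}\label{eq:found}
n_0=\sum_{i=1}^s\frac{p_i^k-b_i^k}{kW},\qquad
|p_i-x|\le\bigl(\tfrac12+o(1)\bigr)y .
\end{equation}
These satisfy \eqref{eq:main}, and also \eqref{eq:short} because
$y\le n^{\theta/k}$.
\end{proof}

The rest of this section proves Lemma \ref{lem:three}. Parts (ii) and (iii)
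both come from one description of $\wh\nu$. Put
$Q=x^{\min\{\theta-\theta_0,\,1-\theta\}/4}$, so that $Q^3\le N$. The set $\fM$
of major arcs consists of the points
\begin{equation}\label{eq:major}
\xi=\frac aq+\beta,\qquad (a,q)=1,\quad 1\le q\le Q,\quad|\beta|\le Q/N .
\end{equation}

\begin{Lemma}[Minor arcs]\label{lem:minor}
If $\sigma>0$ is small enough in terms of $k,\theta,\theta_0$, then
$|\wh\nu(\xi)|\le Nx^{-\sigma}$ for all $\xi\notin\fM$.
\end{Lemma}

\begin{proof}
Write $U\lesssim V$ if $U\le x^{C\sigma}V$ with $C$ depending only on $k$.
Suppose that $|\wh\nu(\xi)|>Nx^{-\sigma}$. For $d$ coprime to $W$, let
$m_d\in(-d,0]$ be the solution of $d\mid b+Wm_d$. By \eqref{eq:lambda},
\[
\sum_{d\le z^2,\,(d,W)=1}\ \Bigl|\sum_{1\le l\le(L-m_d)/d}
e\bigl(\xi P(m_d+dl)\bigr)\Bigr|\gtrsim L .
\]
The inner sum has $\asymp L/d$ terms. So there is $D\le z^2$ such that its
modulus is $\gtrsim L/D$ for $\gtrsim D$ integers $d\in[D,2D)$. Write
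$\xi P(m)=\sum_j\xi_jm^j$, where $\xi_j=\xi W_jb^{k-j}$. By (A) and the
pigeonhole principle, there is a single $q\lesssim1$ such that $\gtrsim D$ of
these $d$ satisfy
\begin{equation}\label{eq:weyl}
\Bigl\|qd^j\sum_{i=j}^k\binom ij\xi_im_d^{\,i-j}\Bigr\|\lesssim(D/L)^j
\qquad(1\le j\le k).
\end{equation}

We claim that, after multiplying $q$ by a positive integer $\lesssim1$, we have
$\|q\xi_j\|\lesssim L^{-j}$ for all $j$. Suppose this is known for all indices
greater than $j$. A term with $i>j$ then contributes
$\lesssim(D/L)^i\le(D/L)^j$ to \eqref{eq:weyl}. Hence
$\|q\xi_jd^j\|\lesssim(D/L)^j$ for $\gtrsim D$ integers $d\le2D$. Since
$D/L\le x^{\theta_0-\theta+o(1)}$ and $\sigma$ is small, (B) applies. It gives
the claim for $j$ after one more multiplication of $q$, which preserves the
earlier bounds. The claim follows by downward induction.

On replacing $q$ by $qW_1\cdots W_k$, we obtain
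\[
q\lesssim1,\qquad\|q\xi b^{k-j}\|\lesssim L^{-j}\quad(1\le j\le k).
\]
In particular $b^{k-j}\|q\xi\|\lesssim L^{-j}$ holds for $j=k$. Suppose that it
holds for some $j\ge2$. Then
$b^{k-j+1}\|q\xi\|\lesssim bL^{-2}=x^{1-2\theta+o(1)}$. As $\theta>1/2$ and
$\sigma$ is small, $b^{k-j+1}\|q\xi\|$ is less than $1/2$, and so it equals
$\|q\xi b^{k-j+1}\|$. Thus the bound holds for $j-1$. At $j=1$ it reads
$\|q\xi\|\lesssim1/N$. For small $\sigma$ this puts $\xi$ in $\fM$.
\end{proof}

We fix such a $\sigma$, small enough that also $x^\sigma\le Q$.

\begin{Lemma}[Major arcs]\label{lem:major}
For $\xi$ as in \eqref{eq:major} we have
\[
\wh\nu(\xi)=S(q,a)\,\wh{1_{[N]}}(\beta)+O(N/Q).
\]
Here $S(1,a)=1$, $S(q,a)=0$ for $1<q\le w$, and $S(q,a)\ll q^{-1/k+\eps}$ for
all $q$.
\end{Lemma}

\begin{proof}
Let $\E_m$ denote the mean of a periodic function of $m$, write $t=b+Wm$, and
define
\[
S(q,a)=\E_m\,\rho(t)\,e(aP(m)/q).
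\]
Expand the square in $\rho$ as a sum over $r,r'\in\cR$. Write $r=r_1r_2$ and
$r'=r_1'r_2'$, where $r_1=(r,q)$ and $r_1'=(r',q)$. Then $c_r=c_{r_1}c_{r_2}$,
similarly for $r'$, and $(r_2r_2',qW)=1$. By the Chinese remainder theorem the
factor $\E_m\,c_{r_2}(t)c_{r_2'}(t)$ splits off. It equals $\phi(r_2)$ if
$r_2=r_2'$, and vanishes otherwise. Therefore
\[
S(q,a)=\sum_{\substack{r_1,r_1'\in\cR\\ r_1,r_1'\mid q}}
\mu(r_1)\mu(r_1')\frac{G(r_1,r_1')}G\;
\E_m\,\frac{c_{r_1}(t)c_{r_1'}(t)}{\phi(r_1)\phi(r_1')}\,
e\Bigl(\frac{aP(m)}q\Bigr),
\]
where $G(r_1,r_1')\in[0,G]$ is the sum of $1/\phi(r_2)$ over the $r_2$ coprime
to $q$ with $r_1r_2,\,r_1'r_2\in\cR$.

If $q\le w$, then only $r_1=r_1'=1$ occurs, and $G(1,1)=G$. By \eqref{eq:P} we
get $S(q,a)=\E_m\,e(ab^{k-1}m/q)$, which is $1$ for $q=1$ and $0$ otherwise.

For general $q$ there are $O(q^\eps)$ terms. Each mean in the display is an
average of means $\E_m\,e((aP(m)+ht)/q)$ with $h\in\Z$. The polynomial
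$aP(m)+ht$ has linear coefficient $ab^{k-1}+hW$ and leading coefficient
$aW^{k-1}/k$. A prime $p\mid q$ does not divide the first if $p\mid W$, and
does not divide the second if $p\nmid W$. So (C) gives
$S(q,a)\ll q^{-1/k+\eps}$.

Along each progression $m=m_d+dl$, the function $e(aP(m)/q)$ has period $q$ in
$l$. Hence \eqref{eq:lambda} gives, uniformly for $X\ge0$,
\[
\sum_{m\in[X]}\rho(b+Wm)\,e(aP(m)/q)=S(q,a)X+O(Qz^2x^{o(1)}).
\]
The total variation of $e(\beta P(X))$ on $[0,L]$ is $O(Q)$. By partial
summation,
\[
\wh\nu(\xi)=S(q,a)\,x^{k-1}\int_0^Le(\beta P(X))\dd X+O(Q^2z^2x^{k-1+o(1)}).
\]
Substituting $v=P(X)$ and using \eqref{eq:P}, we find
\[
x^{k-1}\int_0^Le(\beta P(X))\dd X=\int_0^Ne(\beta v)\dd v+O(Ny/x)
=\wh{1_{[N]}}(\beta)+O(Ny/x+Q).
\]
By the choice of $Q$, all these errors are $O(N/Q)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:three}]
(i) The common difference $q$ of $A$ is at most $2/\omega\le w$. By
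\eqref{eq:P}, the $m\in[L]$ with $P(m)\in A$ are the members of one class
modulo $q$ in an interval of length $\sim q|A|x^{1-k}$. So $b+Wm$ runs through
one class modulo $qW$ in a subinterval of $[x-y,x+y]$ of length
$\sim qW|A|x^{1-k}\gg\omega y$. Since $q\mid W$, this class is reduced and
$\phi(qW)=q\phi(W)$. Moreover $qW=(\log x)^{o(1)}$. We apply
$\mathrm H(\theta,\alpha^-)$ at $\lfloor x-y\rfloor$, and then \eqref{eq:G}, to
get
\[
\E_{v\in A}f(v)\ge(\alpha^--o(1))\frac{WG}{\phi(W)\log x}
\ge\frac{\alpha^-\theta_0}2-o(1)\ge\frac1s+5\kappa .
\]

(ii) If $\|\xi\|\le Q/N$, use Lemma \ref{lem:major} with $q=1$. Otherwise
$|\wh{1_{[N]}}(\xi)|\le N/Q$, while Lemmas \ref{lem:minor} and \ref{lem:major}
give $\wh\nu(\xi)\ll Nw^{-1/k+\eps}$. Both are $o(\omega N)$.

(iii) We first bound the moment of order $2k_0=k(k+1)$. With $h_j$ as in (D),
the equation $\sum_{i\le k_0}(P(m_i)-P(m_{k_0+i}))=0$ in variables $m_i\in[L]$
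becomes
\[
\sum_{j=1}^kW_jb^{k-j}h_j=0,\qquad h_j\ll L^j .
\]
Reduction modulo $b^{k-j+1}$ shows that $h_{j+1},\dots,h_k$ determine $h_j$
modulo $b$. Also $h_2,\dots,h_k$ determine $h_1$. As $L^2\ge b$, there are
$\ll\prod_{j=2}^k(L^j/b)\ll L^{k_0}/N$ possible vectors $(h_j)$. By (D) and
orthogonality,
\[
\int_\T|\wh f|^{2k_0}\ll(x^{k-1}G)^{2k_0}\,\frac{L^{2k_0+\eps}}N
\ll N^{2k_0-1}x^{\eps}.
\]
Hence the points with $|\wh f|\le Nx^{-\sigma/3}$ contribute $O(N^{u-1})$ to
$\int|\wh f|^u$.

By (ii), $|\wh f|\le\sum_v\nu(v)\le2N$. Let $x^{-\sigma/3}\le\delta\le2$, and
let $E=\{\xi:|\wh f(\xi)|\ge\delta N\}$ have measure $|E|$. Put
$k_1=k+\frac1{10}$. Since $3k_1<u$, summation over dyadic $\delta$ completes
the proof once we show that
\begin{equation}\label{eq:level}
|E|\ll\delta^{-3k_1}N^{-1}.
\end{equation}

Let $U(v)=\int_E|\wh f(\xi)|\,\wh f(\xi)^{-1}e(v\xi)\dd\xi$. Then
$\delta N|E|\le\sum_vf(v)U(v)\le\sum_v\nu(v)|U(v)|$. By Cauchy--Schwarz,
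\begin{equation}\label{eq:dual}
\delta^2N|E|^2\le2\sum_v\nu(v)|U(v)|^2
\le2\iint_{E\times E}|\wh\nu(\xi-\xi')|\dd\xi\dd\xi'.
\end{equation}
Put $\zeta=1/(20k)$ and
\[
\Theta(\xi)=\sum_{q\le Q}\sum_{a\in\Z}\frac{q^{-1-\zeta}}{1+N^2(\xi-a/q)^2}.
\]
Since $k_1/k=1+2\zeta$ and $k_1\ge2$, Lemmas \ref{lem:minor} and
\ref{lem:major} give $|\wh\nu|\ll N(\Theta^{1/k_1}+x^{-\sigma})$ on $\T$.
Insert this in \eqref{eq:dual}. The term $x^{-\sigma}=o(\delta^2)$ can be
absorbed on the left, and Jensen's inequality yields
\begin{equation}\label{eq:kernel}
\delta^{2k_1}|E|^2\ll\iint_{E\times E}\Theta(\xi-\xi')\dd\xi\dd\xi'
=\sum_{v\in\Z}\Theta_v|E_v|^2 .
\end{equation}
Here $E_v=\int_Ee(v\xi)\dd\xi$, and the Fourier coefficients of $\Theta$ are
\[
\Theta_v=\frac\pi N\exp\Bigl(-\frac{2\pi|v|}N\Bigr)
\sum_{q\le Q,\ q\mid v}q^{-\zeta}.
\]
Since $|E_v|\le|E|$, Parseval's identity gives $\sum_v|E_v|^3\le|E|^2$. Since
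$Q^3\le N$, we also have
\[
\sum_v\Theta_v^3\ll N^{-2}\sum_{q_1,q_2,q_3\le Q}
\frac{(q_1q_2q_3)^{-\zeta}}{\operatorname{lcm}(q_1,q_2,q_3)}
\ll N^{-2}\sum_{l\ge1}l^{-1-\zeta+\eps}\ll N^{-2}.
\]
By H\"older's inequality, the right side of \eqref{eq:kernel} is
$O(N^{-2/3}|E|^{4/3})$. This proves \eqref{eq:level}.
\end{proof}

\section{The transference principle}\label{sec:transfer}

The only combinatorial input is the following iterate of Pollard's inequality
(compare \cite{LP}). It is proved in the appendix.

\begin{Lemma}\label{lem:pollard}
Let $s\ge3$ and $0<\kappa\le\frac1{3s}$, and let $\ell\ge1/\kappa$ be prime. If
$g_1,\dots,g_s:\Z/\ell\Z\to[0,1+\kappa]$ each have mean at least
$1/s+4\kappa$, then
\[
\E_{j_1+\dots+j_s=0}\ g_1(j_1)\cdots g_s(j_s)\ge\kappa^{3s}.
\]
\end{Lemma}

\begin{proof}[Proof of Proposition \ref{prop:transfer}]
We find a set $\cH$ of almost periods of $F$, and then show that a certain
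average of $F$ over $n+\cH$ is large.

\medskip
\emph{Step 1: almost periods.} Put
\[
\eta=|\log\omega|^{-1/(u+3)},\qquad\Phi=\max_i|\wh{f_i}|,\qquad
\Omega=\{\xi\in\T:\Phi(\xi)\ge\eta N\}.
\]
By (ii), $\sum_vf_i(v)\le2N$. So $\Phi\le2N$, and $\Phi$ has Lipschitz constant
at most $4\pi N^2$. By (iii), $\int\Phi^u\ll N^{u-1}$. Let $\xi_1,\dots,\xi_R$
be a maximal $1/N$-separated subset of $\Omega$. The arcs of radius
$\eta/(8\pi N)$ about these points are disjoint, and $\Phi\ge\eta N/2$ on them.
Hence $R\ll\eta^{-u-1}$.

Cut $\T^R$ into $\lceil1/\eta\rceil^R$ equal boxes, and sort the
$h\in[\eta N]$ according to the box containing $(h\xi_1,\dots,h\xi_R)$. The
largest class $B$ satisfies
\[
|B|\ge\exp\bigl(-O(\eta^{-u-2})\bigr)N\ge\omega^{1/3}N .
\]
For $h\in B-B$ we have $\|h\xi_r\|\le\eta$ and $|h|\le\eta N$, so
$\|h\xi\|\le2\eta$ for all $\xi\in\Omega$. Let $\cH$ be the set of sums of at
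most $3s$ elements of $B-B$.

Put $\lambda=1$ in case (a) and $\lambda=2$ in case (b), so that
$\lambda s-u\ge\frac12$. For $h\in\cH$ the bound
\[
\Phi(\xi)^{\lambda s-u}\,|e(h\xi)-1|^\lambda\ll\eta^{1/2}N^{\lambda s-u}
\]
holds on $\Omega$ because of the second factor, and off $\Omega$ because of the
first. Since $|\wh F|\le\Phi^s$, it follows that
\begin{equation}\label{eq:period}
\int_\T\bigl|\wh F(\xi)(e(h\xi)-1)\bigr|^\lambda\dd\xi
\ll\eta^{1/2}N^{\lambda s-1}\qquad(h\in\cH).
\end{equation}

\medskip
\emph{Step 2: smoothing.} Let $g_i(v)=\E_{h,h'\in B}f_i(v+h-h')$. By
$f_i\le\nu_i$, Fourier inversion, (ii) and Parseval's identity,
\[
0\le g_i(v)\le1+\int_\T\bigl|\wh{\nu_i}(\xi)-\wh{1_{[N]}}(\xi)\bigr|\,
\bigl|\E_{h\in B}e(h\xi)\bigr|^2\dd\xi\le1+\frac{\omega N}{|B|}\le1+\kappa .
\]

\medskip
\emph{Step 3: passing to a prime modulus.} Let $q$ be the least positive
element of $B-B$. Then $q\le\eta N/(|B|-1)\le\omega^{-1/3}$, so some class
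modulo $q$ contains at least $\omega^{2/3}N$ elements of $B$. Write the
difference between the largest and the smallest of these as $qT$. Thus
\[
q,\ qT\in B-B,\qquad T\ge\omega N,\qquad qT\le\eta N .
\]
Take any prime $\ell>N^2$. Identify $\Z/\ell\Z$ with $\{0,\dots,\ell-1\}$, and
put
\[
\psi(j)=q\lfloor jT/\ell\rfloor .
\]
If $j_1+\dots+j_s\equiv0\pmod\ell$, then the sum equals $A\ell$ with
$0\le A<s$. The fractional parts of the numbers $j_iT/\ell$ then add up to an
integer $A'$ with $0\le A'<s$. Therefore
\begin{equation}\label{eq:carry}
\psi(j_1)+\dots+\psi(j_s)=A\cdot qT-A'\cdot q
\end{equation}
is a sum of at most $2s$ elements of $B-B$.

Call an integer $a$ \emph{central} if $\frac N{4s}\le a\le N-\frac N{4s}$. For
central $a$ and $h,h'\in B$, the progression
$a+h-h'+\{0,q,\dots,(T-1)q\}$ lies in $[N]$, so (i) applies to it. The function
$\psi$ takes each of the values $0,q,\dots,(T-1)q$ at least $\ell/T-1$ times.
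Hence
\[
\E_{j\in\Z/\ell\Z}\ g_i(a+\psi(j))\ge
\Bigl(1-\frac T\ell\Bigr)\Bigl(\frac1s+5\kappa\Bigr)\ge\frac1s+4\kappa .
\]

Every $n\in J$ is a sum $a_1+\dots+a_s$ of central integers in $\gg N^{s-1}$
ways, since $a_1,\dots,a_{s-1}$ may be chosen freely within $N/(4s^2)$ of
$n/s$. For each such choice, apply Lemma \ref{lem:pollard} to the functions
$j\mapsto g_i(a_i+\psi(j))$. Summing over the choices gives
\[
\E_{j_1+\dots+j_s\equiv0\ (\mathrm{mod}\ \ell)}\
g_1*\dots*g_s\bigl(n+\psi(j_1)+\dots+\psi(j_s)\bigr)\ge cN^{s-1},
\]
where $c>0$ depends only on $s$ and $\kappa$. Now $g_1*\dots*g_s(v)$ is the
average of $F(v+\sum_{i\le s}(h_i-h_i'))$ over all $h_i,h_i'\in B$. In view of
\eqref{eq:carry}, we have found a probability distribution on $\cH$,
independent of $n$, for which
\begin{equation}\label{eq:average}
\E_hF(n+h)\ge cN^{s-1}\qquad(n\in J).
\end{equation}

\medskip
\emph{Step 4: conclusion.} In case (a), Fourier inversion and
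\eqref{eq:period} give $F(n+h)-F(n)\ll\eta^{1/2}N^{s-1}$ for all $h\in\cH$. As
$\eta$ is small, \eqref{eq:average} implies that $F(n)\ge cN^{s-1}/2$ on $J$.

In case (b), Cauchy--Schwarz, Parseval's identity and \eqref{eq:period} give
\[
\sum_n|F(n)-\E_hF(n+h)|^2\ll\eta^{1/2}N^{2s-1}.
\]
By \eqref{eq:average}, each $n\in J$ with $F(n)<cN^{s-1}/2$ contributes
$\gg N^{2s-2}$ to this sum. So there are $O(\eta^{1/2}N)$ such $n$.
\end{proof}

\section{Proof of Theorem \ref{thm:almost}}

Let $x$ be large, keep the notation of Section \ref{sec:proof}, and consider
the block
\[
sx^k\le n<sx^k+x^{k-1}y .
\]
Fix a class modulo $kW$ that contains an admissible integer. By Lemma
\ref{lem:local}, there are $b_1,\dots,b_s$ satisfying \eqref{eq:b} such that
\eqref{eq:n0} is an integer for every $n$ in this class. When $n$ also lies in
the block,
\[
\Bigl(\frac s2-o(1)\Bigr)N\le n_0\le\Bigl(\frac s2+\frac1k+o(1)\Bigr)N .
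\]
As $s\ge4$, this gives $n_0\in J$. Since $2s\ge k(k+1)+1$, Lemma
\ref{lem:three} and Proposition \ref{prop:transfer}(b) provide primes as in
\eqref{eq:found} for all but $O(N|\log\omega|^{-1/(2u+6)})$ of these $n$. The
primes satisfy \eqref{eq:main}. They satisfy \eqref{eq:short} because
$0\le(n/s)^{1/k}-x\le y/(sk)$ and $y\le n^{\theta/k}$.

There are at most $kW$ classes, and $kWN\ll x^{k-1}y$. Also
$|\log\omega|\asymp\log\log\log x$ and $2u+6=2k^2+2k+7$. So the exceptional
integers form a proportion $O((\log\log\log x)^{-1/(2k^2+2k+7)})$ of the block.
The theorem follows on covering $[\sqrt M,M]$ by consecutive blocks, whose total
length is at most $2M$. \qed

\appendix
\section{Proofs of Lemmas \ref{lem:local} and \ref{lem:pollard}}

\begin{proof}[Proof of Lemma \ref{lem:local}]
A unit which is a $k$-th power modulo $p^\gamma$ is a $k$-th power modulo every
power of $p$ \cite[Section 2.6]{Va}. By this and the Chinese remainder theorem,
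it suffices to treat the modulus $p^\gamma$. If $(p-1)\mid k$, then
$n\equiv s\pmod{p^\gamma}$, and we take every unit equal to $1$.

Otherwise $p$ is odd. The $k$-th powers of units modulo $p^\gamma$ form a group
$H$ of order $h=(p-1)/(k,p-1)\ge2$. Since $p\nmid h$, the elements of $H$ are
distinct modulo $p$. Repeated use of (F) with $B=H-1$ shows that sums of $s$
elements of $H$ cover at least $\min\{p^\gamma,s(h-1)+1\}$ classes.

If $\tau=0$, then $p-1\le kh\le2k(h-1)$, and all classes are covered because
$s\ge2k$. If $\tau\ge1$, then
\[
p^\gamma=p^\tau\bigl((k,p-1)h+1\bigr)\le k(h+1)\le3k(h-1).
\]
This settles $k\ge5$, since then $s>3k$. There remains $k=p=3$, where
$H=\{\pm1\}$ modulo $9$. Here all classes are covered if $s\ge8$, and all but
$0$ if $s=7$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:pollard}]
Let $A_i=\{j:g_i(j)\ge\kappa\}$. Since $g_i\le\kappa+1_{A_i}$, we have
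$|A_i|\ge(1/s+3\kappa)\ell$. Put $t=\lceil\kappa\ell\rceil$, so that
$t\le2\kappa\ell\le\ell/s$, and define
\[
C_1=A_1,\qquad C_i=\{j:1_{C_{i-1}}*1_{A_i}(j)\ge\kappa t\}\quad(2\le i\le s-1).
\]
If $|C_{i-1}|\ge(i-1)\ell/s$, then (E) gives
\[
t|C_i|+\kappa t\ell\ge t\min\{\ell,(i/s+3\kappa)\ell-t\}\ge t(i/s+\kappa)\ell .
\]
By induction, $|C_i|\ge i\ell/s$ for $i\le s-1$. Hence
$|C_{s-1}\cap(-A_s)|\ge3\kappa\ell$. Each element of $C_{s-1}$ can be written
as $j_1+\dots+j_{s-1}$ with $j_i\in A_i$ in at least $(\kappa^2\ell)^{s-2}$
ways. So at least $\kappa^{2s}\ell^{s-1}$ of the $\ell^{s-1}$ solutions of
$j_1+\dots+j_s=0$ have $j_i\in A_i$ for all $i$. Each of them has weight at
least $\kappa^s$.
\end{proof}

\end{document}
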